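\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainresults}{Main Results}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ch}{\mathcal H}
\newcommand{\cd}{\mathcal D}
\newcommand{\cf}{\mathcal F}
\newcommand{\cs}{\mathcal S}
\newcommand{\sa}{\mathsf A}
\newcommand{\sy}{\mathsf Y}
\newcommand{\Wedge}{\mathsf\Lambda}
\newcommand{\trcl}{{\mathrm I_1}}
\newcommand{\hs}{{\mathrm I_2}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\odd}{{\mathrm{odd}}}
\newcommand{\ur}{\mathrm U^0_{\mathrm{res}}}
\newcommand{\ocean}{\mathtt{Ocean}}
\newcommand{\Cc}{\mathcal C_c^\infty}
\newcommand{\sk}[1]{\langle #1\rangle}
\newcommand{\lop}[1]{\mathcal L_{#1}}
\newcommand{\rop}[1]{\mathcal R_{#1}}
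\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\charge}{charge}

\begin{document}

\title{A SHORT CONSTRUCTION OF THE TIME EVOLUTION\\ IN EXTERNAL FIELD QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Deckert, D\"urr, Merkl and
Schottenloher that the Dirac evolution in an external electromagnetic potential
lifts, uniquely up to a phase, to Fock spaces whose polarization classes are
labeled by the instantaneous magnetic vector potential. We write down a
correction of the free negative energy projector whose Heisenberg derivative is
a Hilbert-Schmidt operator. Checking this takes three algebraic cancellations
and one Cauchy-Schwarz estimate. No Born series, Gr\"onwall argument or
pseudodifferential calculus is needed. The polarization classes are then
identified by gauge covariance and scaling.
\end{abstract}

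\noindent\emph{Keywords:} Dirac Sea; External Field; Almost Invariant
Projectors; Polarization Classes.

\tableofcontents

\section{Introduction}

\subsection{The Problem and State of the Art}

Let $U^\sa(t_1,t_0)$ be the one-particle Dirac evolution in an external
potential $\sa=(\sa_0,-\vec\sa)$, and let $P_-$ project onto the free states of
negative energy. By the criterion of Shale and Stinespring \cite{SS65}, a
unitary operator can be implemented on the standard Fock space precisely when
its commutator with $P_-$ is Hilbert-Schmidt. Ruijsenaars \cite{Rui77} found
that $U^\sa$ passes this test at all times only if $\vec\sa=0$. Fierz and Scharf
\cite{FS79} proposed to let the Fock space move with the field. Deckert, D\"urr,
Merkl and Schottenloher \cite{DDMS10} carried this out. They showed that $U^\sa$
transports certain explicit classes of polarizations, that these classes
correspond one-to-one to the values of $\vec\sa(t)$, and that $U^\sa$ lifts to
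the associated infinite wedge spaces.

The analytic core of the theorem is a Hilbert-Schmidt estimate. The following
routes to estimates of this kind are known to us.

In \cite{DDMS10} the Born series is integrated by parts and rearranged into a
new fixed point equation. Its iterates are controlled by a Gr\"onwall argument,
which rests on bounds for six families of operators and on four convolution
inequalities.

Langmann and Mickelsson \cite{LM96} had earlier found a short argument for the
scattering operator. They conjugate the Hamiltonian repeatedly, each time
lowering the order of the odd part of the interaction in a scale of operator
classes modeled on pseudodifferential operators. A further step carries the
Hilbert-Schmidt property from the generator to the propagator. Their
conjugations involve time derivatives of $\sa$, and their theorem does not
identify the polarization classes. Lazarovici \cite{Laz13} presents and compares
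these two constructions.

Closest to our work is that of Deckert and Merkl \cite{DM16}, from whom we take
the plan of following an approximate projector along the evolution, modulo
Hilbert-Schmidt operators. They obtain this projector by attaching a local gauge
phase to the singular position space kernel of $P_-$, which then has to be
analyzed in detail. Their result covers curved Cauchy surfaces, which we do not
treat.

Finally, almost invariant projectors are a classical tool of adiabatic theory
\cite{ASY87,Nen93}. For Dirac operators with smooth coefficients they have been
constructed to all orders by symbol calculus; see, e.g.,
\cite{PST03,GS21,CM22}.

\subsection{What this Paper is about}

We prove the Main Results of \cite{DDMS10} in full; they are stated in
Section~\ref{sec:summary}. Our contribution is the proof, which is simplified in
three places.

\begin{enumerate}[1.]
\item The Hilbert-Schmidt estimate is reduced to one explicit identity and one
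  kernel bound; see Theorem~\ref{thm:evolution}. The propagator is never
  expanded, and no transformed evolution has to be estimated. The argument
  covers the larger class $\mathcal A$ of non-smooth potentials admitted in
  \cite{DDMS10}. It gives a bound that is cubic in the potential, where the
  Gr\"onwall argument gives an exponential one.
\item The independence of the polarization class from the electric potential
  needs no estimate. It is a special case of gauge covariance; see
  Theorem~\ref{thm:gauge}.
\item The class determines $\vec A$ by scaling and Fatou's lemma; see
  Theorem~\ref{thm:ident}. Together with item 2, this replaces the computation
  of spinor traces and the upper and lower bounds on them in \cite{DDMS10}.
\end{enumerate}

The wedge spaces, the operator $Q$ below, the lift by polar decomposition, and
the device of switching on a gauge transformation in time are due to
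\cite{DDMS10}; for the lift see also \cite{PS86}. We prove everything we need
about them. Apart from elementary operator theory, we quote only the basic
properties of the Fredholm index and determinant and the existence of the
one-particle propagator.

\paragraph{The Setup.}
Here is the heuristic behind the proof. In three dimensions, a momentum kernel
concentrated near the diagonal is square integrable if it decays like
$|p|^{-2}$ along the diagonal. On operators that exchange positive and negative
energies, the commutator with the free Dirac operator $H^0$ can be inverted, and
the inverse gains a factor $|p|^{-1}$. The Heisenberg derivative of $P_-$ does
not decay. A first correction of $P_-$ cancels it, leaves an error of size
$|p|^{-1}$, and changes the polarization class. A second correction cancels that
error. It has size $|p|^{-2}$, so it does not change the class, and the error it
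leaves is Hilbert-Schmidt. These are the first two steps of an adiabatic
recursion in the spirit of \cite{Nen93}. Because we expand around $H^0$, both
steps can be solved exactly by dividing a kernel by a sum of two energies.

\section{Infinite Wedge Spaces}\label{sec:wedge}

\subsection{Construction}

Let $\ch$ and $\ell$ be separable, infinite dimensional, complex Hilbert spaces.
We write $\trcl$ for the trace class and $\hs$ for the Hilbert-Schmidt class.
The Fredholm index is additive under composition, and it is unchanged by compact
perturbations and along norm continuous paths of Fredholm operators. The
determinant on $1+\trcl$ is multiplicative, and
$\det T=\lim_n\det(\sk{e_i,Te_j})_{i,j\le n}$ for every orthonormal basis
$(e_i)$. For these facts see \cite{GGK90}.

\begin{definition}[Polarization Classes]
A \emph{polarization} is a closed subspace $W\subset\ch$ of infinite dimension
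and codimension; $P_W$ denotes its orthogonal projector. If
$P_W-P_{W'}\in\hs$, let $\charge(W,W')$ be the index of $P_{W'}:W\to W'$. We
write $W\approx_0W'$ if $P_W-P_{W'}\in\hs$ and $\charge(W,W')=0$.
\end{definition}

The index exists because $P_W:W'\to W$ is an inverse modulo compact operators.
The charge is additive because $P_{W''}P_{W'}-P_{W''}$ is compact on $W$. Hence
$\approx_0$ is an equivalence relation. Unitary operators on $\ch$ permute its
classes, the \emph{polarization classes}. For two classes $C,C'$, the set of
unitaries $U$ with $UC=C'$ is denoted by $\ur(\ch,C;\ch,C')$.

\begin{definition}[Dirac Seas]
A \emph{sea} is a bounded operator $\Phi:\ell\to\ch$ whose range is a
polarization and which satisfies $\Phi^*\Phi\in1+\trcl$. For seas $\Phi,\Psi$ we
write $\Phi\sim\Psi$ if $\Phi^*\Psi\in1+\trcl$. The isometric seas with range in
the class $C$ form the set $\ocean(C)$.
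\end{definition}

\begin{lemma}[Classes of Seas]\label{lem:seas}
The relation $\sim$ is an equivalence relation, and $\Phi\sim\Psi$ implies
$\Phi-\Psi\in\hs$. On each equivalence class, $\det(\Phi^*\Psi)$ is a hermitean,
positive semi-definite kernel.
\end{lemma}

\begin{proof}
Reflexivity and symmetry are clear. Let $\Phi\sim\Psi\sim\Xi$ and consider
\[
(\Phi-\Psi)^*(\Xi-\Psi)=\Phi^*\Xi-\Phi^*\Psi-\Psi^*\Xi+\Psi^*\Psi .
\]
The case $\Xi=\Phi$ gives $\Phi-\Psi\in\hs$, and likewise $\Xi-\Psi\in\hs$. So
the left side is trace class, whence $\Phi\sim\Xi$. Finally,
$\det(\Phi^*\Psi)$ is the limit of the Gram kernels
$\sk{\Phi e_1\wedge\dots\wedge\Phi e_n,\Psi e_1\wedge\dots\wedge\Psi e_n}$.
\end{proof}

Let $\cs$ be a class of seas. The \emph{infinite wedge space} $\cf_\cs$ is the
Hilbert space generated by vectors $\Wedge\Phi$, $\Phi\in\cs$, with
\[
\sk{\Wedge\Phi,\Wedge\Psi}=\det(\Phi^*\Psi).
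\]
That is, one takes formal linear combinations, divides by the null vectors and
completes. We write $\cs\in\ocean(C)/{\sim}$ if $\cs=[\Phi]_\sim$ is the class
of some $\Phi\in\ocean(C)$.

\subsection{Left and Right Operations and the Lift Condition}

Let $U$ be unitary on $\ch$ and $R$ unitary on $\ell$. The map
$\Phi\mapsto U\Phi R$ permutes the seas. It preserves $\sim$ and the
determinants, since $(U\Phi R)^*(U\Psi R)=R^*\Phi^*\Psi R$. Therefore
$\lop U\Wedge\Phi=\Wedge(U\Phi)$ and $\rop R\Wedge\Phi=\Wedge(\Phi R)$ define
unitary maps between wedge spaces, with composition
\[
\rop R\lop U:\cf_\cs\to\cf_{U\cs R}.
\]
We call this map a \emph{lift} of $U$. A product of lifts is a lift of the
product, because $\rop{R'}\lop{U'}\rop R\lop U=\rop{RR'}\lop{U'U}$.

\begin{theorem}[Existence and Uniqueness of Lifts]\label{thm:lift}
Let $\cs\in\ocean(C)/{\sim}$ and $\cs'\in\ocean(C')/{\sim}$, and let $U$ be
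unitary on $\ch$.
\begin{enumerate}[(a)]
\item A unitary $R$ with $U\cs R=\cs'$ exists if and only if $UC=C'$.
\item If $R_1,R_2$ are two such operators, then $R_1^{-1}R_2\in1+\trcl$, its
  determinant has modulus one, and
  $\rop{R_2}\lop U=\det(R_1^{-1}R_2)\,\rop{R_1}\lop U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose isometries $\Phi\in\cs$ and $\Phi'\in\cs'$ with ranges $W\in C$ and
$W'\in C'$. Up to unitary identifications, $T=\Phi'^*U\Phi$ is the map
$P_{W'}:UW\to W'$.

(a) Let $UW\approx_0W'$. Then $T$ has index zero, so $T=R^*|T|$ for a unitary
$R$. Moreover $1-T^*T=N^*N$ with
$N=(1-P_{W'})U\Phi=(P_{UW}-P_{W'})U\Phi\in\hs$. Hence
$1-|T|=(1+|T|)^{-1}N^*N\in\trcl$ and $TR=R^*|T|R\in1+\trcl$. This says that
$U\Phi R\sim\Phi'$. Conversely, if $U\Phi R\sim\Phi'$, then $T$ has index zero,
and $U\Phi R-\Phi'\in\hs$ gives $P_{UW}-P_{W'}\in\hs$.

(b) The relation $U\Phi R_1\sim U\Phi R_2$ says that the unitary
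$D=R_1^{-1}R_2$ lies in $1+\trcl$, and so $|\det D|=1$. For $\Xi,\Psi\in\cs'$ we
have $\sk{\Wedge\Xi,\Wedge(\Psi D)}=\sk{\Wedge\Xi,\Wedge\Psi}\det D$. Thus
$\rop D$ acts on $\cf_{\cs'}$ as the number $\det D$. Now use
$\rop{R_2}=\rop D\rop{R_1}$.
\end{proof}

\section{Application to the External Field Problem}

\subsection{One-Particle Time-Evolution}

From now on $\ch=L_2(\R^3,\C^4)$, in the momentum representation. We set
$\hbar=c=1$ and absorb the elementary charge into the potential. Let
$\alpha^1,\alpha^2,\alpha^3,\beta$ be anticommuting hermitean $4\times4$
matrices with square $1$, let $\alpha^0=1$, and let $m>0$. Consider the
multiplication operators
\[
H^0(p)=\alpha\cdot p+\beta m,\qquad E(p)=\sqrt{|p|^2+m^2},\qquad
J=H^0/E,\qquad P_-=\tfrac12(1-J).
\]
Then $J^2=1$. Let $\cd$ be the domain of $H^0$, and $\ch_-=P_-\ch$. A bounded
operator $B$ is the sum of its even part $B_\ev=\frac12(B+JBJ)$, which commutes
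with $J$, and its odd part $B_\odd=\frac12(B-JBJ)$, which anticommutes with $J$.

For a static potential $A=(A_\mu)=(A_0,-\vec A):\R^3\to\R^4$ put
\[
\widehat A_\mu(k)=\frac1{(2\pi)^3}\int e^{-ikx}A_\mu(x)\,dx,\qquad
v_A=\sum_{\mu=0}^3|\widehat A_\mu|,\qquad \|A\|_X=\|v_A\|_1+\|v_A\|_2 .
\]
Let $X$ be the Banach space of potentials with $\|A\|_X<\infty$. For $A\in X$,
the interaction $V^A$ is the bounded self-adjoint operator of convolution with
$\widehat V^A=\sum_\mu\alpha^\mu\widehat A_\mu$. Time-dependent potentials $\sa$
are taken from the Sobolev space
\[
\mathcal A=W^{2,1}(\R,X),\qquad
\|\sa\|_{\mathcal A}=\int_\R\big(\|\sa(t)\|_X+\|\dot\sa(t)\|_X
+\|\ddot\sa(t)\|_X\big)\,dt .
\]
This is the class $\mathcal A$ of \cite{DDMS10}; it contains $\Cc(\R^4,\R^4)$.
Both $\sa$ and $\dot\sa$ are absolutely continuous in $X$ and bounded by
$\|\sa\|_{\mathcal A}$.

We use Kato's existence theorem \cite[Theorem X.70]{RS75} in the following form.
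If $V(t)$ is bounded, self-adjoint and continuously differentiable in norm,
there is a strongly continuous unitary propagator $U(t,t_0)$ such that, for
$\psi\in\cd$, the function $\psi(t)=U(t,t_0)\psi$ is the unique continuously
differentiable solution with values in $\cd$ of
$i\dot\psi(t)=(H^0+V(t))\psi(t)$, $\psi(t_0)=\psi$. For $V(t)=V^{\sa(t)}$ we
call this propagator $U^\sa$.

Let $|\cdot|$ be the operator norm of matrices. An integral operator $B$ is
\emph{dominated} by $b\in L_1\cap L_2$ if its kernel obeys
$|B(p,q)|\le b(p-q)$. In that case $\|B\|\le\|b\|_1$, and $b$ also dominates
$B_\ev$ and $B_\odd$. A product of dominated operators is dominated by the
convolution of the bounds. For odd, dominated $B$ define the odd operator
$\Gamma B$ by
\[
(\Gamma B)(p,q)=\frac{J(p)B(p,q)}{E(p)+E(q)} .
\]
This is a version of Friedrichs' $\Gamma$ operation \cite{Fri65}. Since
$E\,\Gamma B$ is dominated, $\Gamma B$ maps $\ch$ into $\cd$. From
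$H^0(p)J(p)=E(p)$ and $J(p)B(p,q)H^0(q)=-E(q)B(p,q)$ we get
\begin{equation}\label{eq:Gamma}
[H^0,\Gamma B]=B\qquad\text{on }\cd .
\end{equation}

\begin{definition}[Polarization Class of a Potential]
For $A\in X$ let $Q^A=-\Gamma V^A_\odd$, that is,
\begin{equation}\label{eq:Q}
Q^A(p,q)=\frac{\widehat V^A(p-q)J(q)-J(p)\widehat V^A(p-q)}{2(E(p)+E(q))}.
\end{equation}
This operator is bounded, odd, skew-adjoint and linear in $A$. Let $C(A)$ be the
polarization class of $e^{Q^A}\ch_-$, and let $P^A=e^{Q^A}P_-e^{-Q^A}$ be the
projector onto this polarization.
\end{definition}

These are the operators $Q^A$ and the classes $C(A)$ of \cite{DDMS10}, where
$V^A$ is written $iZ^A$.

\begin{theorem}[Evolution of the Polarization Classes]\label{thm:evolution}
Let $\sa\in\mathcal A$, $t_0,t_1\in\R$ and $U=U^\sa(t_1,t_0)$. Then
$U\,C(\sa(t_0))=C(\sa(t_1))$. Moreover, with a constant depending only on $m$,
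\begin{equation}\label{eq:bound}
\big\|U^*P^{\sa(t_1)}U-P^{\sa(t_0)}\big\|_\hs
\le\mathrm{const}\,\big(\|\sa\|_{\mathcal A}+\|\sa\|_{\mathcal A}^3\big).
\end{equation}
\end{theorem}

Write $V=V^{\sa(t)}$ and $Q=Q^{\sa(t)}$, so that $\dot Q=Q^{\dot\sa(t)}$. The
proof rests on the operator
\begin{equation}\label{eq:Pi}
\boxed{\;\Pi=P_-+JQ+M,\qquad M=-JQ^2+J\,\Gamma\big(i\dot Q-[V_\ev,Q]\big).\;}
\end{equation}
Lemma~\ref{lem:HS} below shows that $M$ is Hilbert-Schmidt, and
Lemma~\ref{lem:conserved} shows that the Heisenberg derivative of $\Pi$ is
$\dot M+i[V,M]$. We first deduce the theorem from these two facts.

\begin{proof}[Proof of Theorem \ref{thm:evolution}]
Put $a=\|\sa\|_{\mathcal A}$. By Lemma~\ref{lem:HS} ($\hs$ Estimate), $M(t)$ is
a bounded linear function of $\dot\sa(t)$ plus a bounded bilinear function of
$(\sa(t),\sa(t))$, both with values in $\hs$. So $M:\R\to\hs$ is absolutely
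continuous, and $\sup_t\|M\|_\hs$ and $\int\|\dot M\|_\hs\,dt$ are at most
$\mathrm{const}\,(a+a^2)$. Since $\int\|V\|\,dt\le a$,
Lemma~\ref{lem:conserved} (Almost Conserved Operator) gives
\begin{equation}\label{eq:Pibound}
\|U^*\Pi(t_1)U-\Pi(t_0)\|_\hs
\le\int_\R\big(\|\dot M\|_\hs+2\|V\|\,\|M\|_\hs\big)\,dt
\le\mathrm{const}\,(a+a^3).
\end{equation}
As $Q^A$ is odd, $P^A=\frac12(1-Je^{-2Q^A})$. The inequality
$|e^{ix}-1-ix|\le x^2/2$ for real $x$ and Lemma~\ref{lem:HS} therefore yield
\begin{equation}\label{eq:first}
\|P^A-P_--JQ^A\|_\hs\le\|(Q^A)^2\|_\hs\le\mathrm{const}\,\|A\|_X^2,
\qquad A\in X.
\end{equation}
So we may replace $\Pi(t)$ by $P^{\sa(t)}$ in \eqref{eq:Pibound}, which proves
\eqref{eq:bound}.

It remains to show that the charge of the pair $Ue^{Q(t_0)}\ch_-$,
$e^{Q(t_1)}\ch_-$ vanishes. This charge is the index of
$P_-e^{-Q(t_1)}Ue^{Q(t_0)}$ on $\ch_-$. Since $Q^*Q=-Q^2\in\hs$, the operators
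$Q$ and $e^{\pm Q}-1$ are compact. Hence, for every $t_1$,
\[
F(t_1)=P_-e^{i(t_1-t_0)H^0}U^\sa(t_1,t_0)\big|_{\ch_-}
\]
is a Fredholm operator on $\ch_-$ with that same index. The Dirac equation gives
$\|F(t)-F(s)\|\le a|t-s|$, and $F(t_0)=1$. So the index is zero.
\end{proof}

\begin{lemma}[$\hs$ Estimate]\label{lem:HS}
Let $A,A'\in X$ and $\kappa=2\|E^{-2}\|_2<\infty$. Then
$\|\Gamma Q^A\|_\hs\le\kappa\|A\|_X$, and each of the operators
\[
Q^AQ^{A'},\qquad\Gamma(V^A_\ev Q^{A'}),\qquad\Gamma(Q^{A}V^{A'}_\ev)
\]
has Hilbert-Schmidt norm at most $\kappa\|A\|_X\|A'\|_X$.
\end{lemma}

\begin{proof}
We have $|Q^A(p,q)|\le v_A(p-q)/(E(p)+E(q))$. So in the kernel of a product, a
leftmost $Q$ supplies a factor $1/E(p)$, a rightmost $Q$ supplies $1/E(q)$, and
an outer $\Gamma$ supplies whichever of the two is missing. Each of the four
operators thus has a kernel with
\[
|B(p,q)|\le\frac{b(p-q)}{E(p)E(q)},
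\]
where $b=v_A$ for the first and $b=v_A*v_{A'}$ for the others. By the
Cauchy-Schwarz inequality in $q$,
\[
\|B\|_\hs^2\le4\int b(k)^2\int\frac{dq}{E(q+k)^2E(q)^2}\,dk
\le\kappa^2\|b\|_2^2 .
\]
Finally, $\|v_A*v_{A'}\|_2\le\|v_A\|_1\|v_{A'}\|_2$.
\end{proof}

\begin{lemma}[Almost Conserved Operator]\label{lem:conserved}
With $U(t)=U^\sa(t,t_0)$ one has, in the sense of matrix elements,
\[
U(t_1)^*\Pi(t_1)U(t_1)-\Pi(t_0)
=\int_{t_0}^{t_1}U(t)^*\big(\dot M+i[V,M]\big)(t)\,U(t)\,dt .
\]
\end{lemma}

\begin{proof}
Every term of $\Pi$ maps $\cd$ into $\cd$, and we compute on $\cd$. The left
column below uses only that $V_\ev$ commutes and $V_\odd$ anticommutes with $J$.
The right column follows from \eqref{eq:Gamma}, which includes
$[H^0,Q]=-V_\odd$. With $B=i\dot Q-[V_\ev,Q]$,
\begin{align*}
[V,P_-]&=JV_\odd, & [H^0,JQ]&=-JV_\odd,\\
[V_\odd,JQ]&=-J(V_\odd Q+QV_\odd), & [H^0,-JQ^2]&=J(V_\odd Q+QV_\odd),\\
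[V_\ev,JQ]-iJ\dot Q&=-JB, & [H^0,J\,\Gamma B]&=JB .
\end{align*}
The two entries of each row cancel. Adding all six and using $[H^0,P_-]=0$, we
find, for almost every $t$,
\[
[H^0+V,\Pi]-i\dot\Pi=[V,M]-i\dot M .
\]
For $\phi,\psi\in\cd$, the function $\sk{U(t)\phi,\Pi(t)U(t)\psi}$ is locally
absolutely continuous, with derivative
\[
\sk{U\phi,(\dot\Pi+i[H^0+V,\Pi])U\psi}=\sk{U\phi,(\dot M+i[V,M])U\psi}.
\]
Integrate over $t$ and use the density of $\cd$.
\end{proof}

\subsection{Gauge Transformations}

For a real function $Y$, let $e^{iY}$ act by multiplication in position space.
As in \cite{DDMS10}, we switch on a gauge transformation in time. The additional
observation is that the final time derivative of the gauge function may be
chosen freely.

\begin{theorem}[Gauge Covariance]\label{thm:gauge}
Let $A,A'\in\Cc(\R^3,\R^4)$ and $Y\in\Cc(\R^3,\R)$ satisfy
$\vec A'=\vec A+\nabla Y$. Then $e^{iY}C(A)=C(A')$, whatever $A_0$ and $A_0'$
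are.
\end{theorem}

\begin{proof}
For $\sa\in\Cc(\R^4,\R^4)$ and $\sy\in\Cc(\R^4,\R)$ put
$\sa'_\mu=\sa_\mu-\partial_\mu\sy$. The operator $e^{i\sy(t)}$ preserves $\cd$.
By the product rule it turns solutions for $\sa$ into solutions for $\sa'$, so
\begin{equation}\label{eq:gauge}
e^{i\sy(t_1)}U^\sa(t_1,t_0)=U^{\sa'}(t_1,t_0)\,e^{i\sy(t_0)} .
\end{equation}
Take $f\in\Cc(\R,\R)$ equal to $0$ near $t=0$ and to $1$ near $t=1$, and choose
\[
\sa(t)=f(t)A,\qquad \sy(t)=f(t)\big(Y+(t-1)(A_0-A_0')\big).
\]
Then $\sa(0)=\sa'(0)=0$, $\sa(1)=A$ and $\sa'(1)=A'$. By
Theorem~\ref{thm:evolution} and \eqref{eq:gauge},
\[
e^{iY}C(A)=e^{iY}U^\sa(1,0)\,C(0)=U^{\sa'}(1,0)\,C(0)=C(A').\qedhere
\]
\end{proof}

\subsection{Identification of Polarization Classes}

\begin{theorem}[Classes and Vector Potentials]\label{thm:ident}
For $A,A'\in\Cc(\R^3,\R^4)$, one has $C(A)=C(A')$ if and only if
$\vec A=\vec A'$.
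\end{theorem}

\begin{proof}
The ``if'' part is Theorem~\ref{thm:gauge} (Gauge Covariance) with $Y=0$.

Conversely, let $C(A)=C(A')$. Put $Q=Q^{A-A'}$ and
$\widehat V=\widehat V^{A-A'}$. Since $P^A-P^{A'}\in\hs$, the bound
\eqref{eq:first} gives $Q\in\hs$. Hence
\[
\iint|r\,Q(rq+k,rq)|^2\,dq\,dk\le\frac1r\|Q\|_\hs^2\longrightarrow0
\qquad(r\to\infty).
\]
For $q\ne0$, both $J(rq+k)$ and $J(rq)$ tend to $\alpha\cdot q/|q|$. So by
\eqref{eq:Q},
\[
r\,Q(rq+k,rq)\longrightarrow\frac{[\widehat V(k),\alpha\cdot q]}{4|q|^2}.
\]
By Fatou's lemma the commutator vanishes almost everywhere, and by continuity
everywhere. In particular, for $j=1,2,3$,
\[
0=[\widehat V(k),\alpha^j]\,\alpha^j
=2\sum_{l\in\{1,2,3\}\setminus\{j\}}
\big(\widehat A_l(k)-\widehat A'_l(k)\big)\,\alpha^l .
\]
The matrices $\alpha^l$ are linearly independent, so $\vec A=\vec A'$.
\end{proof}

We may therefore write $C(\vec A)$ for $C(A)$.

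\section{Summary: the Second Quantized Time-Evolution}\label{sec:summary}

We can now assemble the theorem of \cite{DDMS10}.

\begin{mainresults}[Deckert, D\"urr, Merkl, Schottenloher]
Let $\sa=(\sa_0,-\vec\sa)\in\Cc(\R^4,\R^4)$ and $\Phi\in\ocean(C(0))$.
\begin{enumerate}[1.]
\item The polarization class $C(\sa(t))=C(\vec\sa(t))$ depends on $\vec\sa(t)$
  alone, and it determines $\vec\sa(t)$.
\item The class $\cs(t)=[e^{Q^{\sa(t)}}\Phi]_\sim$ belongs to
  $\ocean(C(\vec\sa(t)))/{\sim}$ and defines a Fock space
  $\cf_t=\cf_{\cs(t)}$. Any other class in $\ocean(C(\vec\sa(t)))/{\sim}$ gives
  a space identified with $\cf_t$ by a right operation, uniquely up to a phase.
\item For all $t_0,t_1\in\R$,
  \[
  U=U^\sa(t_1,t_0)\in\ur\big(\ch,C(\vec\sa(t_0));\ch,C(\vec\sa(t_1))\big),
  \]
  and there is a unitary $R$ on $\ell$ such that
  $\widetilde U^\sa(t_1,t_0)=\rop R\lop U$ maps $\cf_{t_0}$ unitarily onto
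  $\cf_{t_1}$. For any two such $R_1,R_2$, the determinant
  $\det(R_1^{-1}R_2)$ exists and equals $e^{i\varphi}$ for some $\varphi\in\R$,
  and $\rop{R_2}\lop U=e^{i\varphi}\rop{R_1}\lop U$.
\item Let $\sy\in\Cc(\R^4,\R)$, and let $\cf'_t$ be the Fock spaces of
  $\sa'=\sa-\partial\sy$. Then $e^{i\sy(t)}$ has a lift $G_t:\cf_t\to\cf'_t$,
  unique up to a phase, and $G_{t_1}\widetilde U^\sa(t_1,t_0)$ agrees with
  $\widetilde U^{\sa'}(t_1,t_0)G_{t_0}$ up to a phase.
\end{enumerate}
Items 2 and 3 hold for every $\sa\in\mathcal A$, with $C(\sa(t))$ in place of
$C(\vec\sa(t))$.
\end{mainresults}

\begin{proof}
Item 1 is Theorem~\ref{thm:ident}. For item 2, note that $e^{Q^{\sa(t)}}\Phi$ is
an isometry with range in $e^{Q^{\sa(t)}}C(0)=C(\sa(t))$, and apply
Theorem~\ref{thm:lift} with $U=1$. Item 3 follows from
Theorems~\ref{thm:evolution} and~\ref{thm:lift}. In item 4, the lifts $G_t$ are
provided by Theorems~\ref{thm:gauge} and~\ref{thm:lift}. By \eqref{eq:gauge},
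the two products are lifts $\cf_{t_0}\to\cf'_{t_1}$ of the same operator, so
Theorem~\ref{thm:lift}(b) applies.
\end{proof}

In particular, for $\Psi^{\rm in}\in\cf_{t_0}$ and $\Psi^{\rm out}\in\cf_{t_1}$,
the transition probability
$|\sk{\Psi^{\rm out},\widetilde U^\sa(t_1,t_0)\Psi^{\rm in}}|^2$ is the same for
every choice of $R$ and in every gauge.

\end{document}
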